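\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm0}{Theorem}[section]
\newtheorem{prop0}[thm0]{Proposition}
\newtheorem{lemma0}[thm0]{Lemma}
\newtheorem{rem}[thm0]{Remark}
\newcommand{\PP}{{\bf P}}
\newcommand{\qedd}{\hfill\framebox[2mm]{\ }\medskip}

\title{On the rank of partial polynomial interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Brambilla and Ottaviani determined when the values of a polynomial, together with some general directional derivatives at general points, give the expected number of conditions. We give a short proof of their theorem. A half-page argument of linear algebra expresses the rank of every such problem in terms of the Hilbert function of general double points. The five exceptions in degree $d\neq2$ and the classification in degree $2$ follow at once from this formula and the Alexander-Hirschowitz theorem. We include a short proof of the latter, so that no multivariate interpolation theorem is assumed and no computer is needed.
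\end{abstract}

\section{Introduction}

Let $K$ be an infinite field. The polynomials of degree $\le d$ on $K^n$ form a vector space $R_{d,n}$ of dimension $N=N(n,d)=\binom{n+d}{n}$. Fix integers $n\ge a_1\ge\ldots\ge a_k\ge0$. Given points $p_i\in K^n$, vectors $v_{ij}\in K^n$ and scalars $c_i,c_{ij}$, we look for $f\in R_{d,n}$ such that
\begin{equation}\label{system}
f(p_i)=c_i,\qquad \partial_{v_{ij}}f(p_i)=c_{ij}\qquad(1\le i\le k,\ 1\le j\le a_i),
\end{equation}
where $\partial_v$ is the derivative along $v$. Geometrically, the tangent space to the graph of $f$ over $p_i$ has to contain an assigned affine subspace $A_i$ of dimension $a_i$. All the data are general, that is, they lie in a suitable nonempty Zariski open set.

The system has $\Lambda=\sum(a_i+1)$ equations. Let $r$ be the rank of its matrix of coefficients. This is the codimension of the affine space of solutions, if there are any, and in all cases it is the codimension of the space of solutions of the homogeneous system. The main result of Brambilla and Ottaviani \cite{BO2} consists of the following two statements.

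\begin{thm0}\label{main1}
Assume $d\ne2$ and $\mathrm{char}\,K=0$. Then $r=\min\{\Lambda,N\}$, except in the cases
$$\begin{array}{lll}
a)&(n,d,k)=(2,4,5),&a_1=\ldots=a_5=2,\\
b)&(n,d,k)=(3,4,9),&a_1=\ldots=a_9=3,\\
b')&(n,d,k)=(3,4,9),&a_1=\ldots=a_8=3,\ a_9=2,\\
c)&(n,d,k)=(4,3,7),&a_1=\ldots=a_7=4,\\
d)&(n,d,k)=(4,4,14),&a_1=\ldots=a_{14}=4.
\end{array}$$
In these cases $r=N-1$ and \eqref{system} has no solution. In every other case with $\Lambda=N$ it has exactly one.
\end{thm0}

For quadrics put $a_j=-1$ for $j>k$, and
$$\delta=\max_{0\le s\le n}\ \sum_{j=1}^s\bigl(a_j-(n+1-j)\bigr)\ \ge 0.$$

\begin{thm0}\label{main2}
Assume $d=2$, with $K$ any infinite field. Then $r=\min\{\Lambda,N\}$ if and only if $\delta=0$ or $\Lambda\ge N+\delta$. In particular, for $\Lambda=N$ the system \eqref{system} has exactly one solution if and only if $\delta=0$.
\end{thm0}

When all the $a_i$ are equal to $n$, Theorem \ref{main1} is the theorem of Alexander and Hirschowitz \cite{AH2}. Later proofs of it are in \cite{Ch1,Ch2,BO1,Po}. The case $a_i\le1$ is covered by \cite{CM}. For arbitrary $a_i$, the proof in \cite{BO2} carries the whole sequence $(a_i)$ through an induction on $n$ and $d$. This leads to a long analysis of cases, with computer checks for cubics, and the Alexander-Hirschowitz theorem is quoted in several initial steps.

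Our main point is that the sequence $(a_i)$ can be eliminated at the outset. Let $h(s)$ be the rank of the problem in which the value and all the first derivatives are assigned at $s$ general points, with $h(0)=0$.

\begin{thm0}\label{formula}
Over any infinite field and in any degree,
$$r=\min\Bigl\{N,\ \min_{0\le s\le k}\Bigl(h(s)+\sum_{i>s}(a_i+1)\Bigr)\Bigr\}.$$
\end{thm0}

The linear algebra behind this formula is Rado's theorem on independent transversals \cite{Ra}, in its version for general vectors in given subspaces (see Lov\'asz \cite{Lo}). We do not know of an earlier application of it to this problem. We prove the formula directly in Section 3, and we deduce Theorems \ref{main1} and \ref{main2} in Sections 3 and 4. A reader who accepts the Alexander-Hirschowitz theorem needs nothing more.

Sections 5 and 6 prove that theorem as well. For cubics we use a specialization due to Chandler \cite{Ch2}: points on a subspace of codimension two, and pairs of points on hyperplanes through it. We control it by a lemma on pairs of polynomials, whose proof adapts the exchange argument of \AA dlandsvik, Nenashev, and Blomenhofer and Casarotti (see \cite[Section 3]{BC}). This replaces the nested inductions and the machine computations of \cite{BO1}. Quartics in $\PP^4$ and $\PP^5$ are treated by placing points at the vertices of a square and of an octahedron (the case of $\PP^5$ was first settled in \cite{AH1}). The final induction is the differential Horace method of Alexander and Hirschowitz, organized as in \cite{Ch1,BO1}, with the limit computed by a Taylor expansion.

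\section{Preliminaries}

We identify $R_{d,n}$ with the space of forms of degree $d$ on $\PP^n$. For a finite set $S\subset\PP^n$, let $I_S(d)$ be the space of forms of degree $d$ which are {\em singular} at the points of $S$. Let $D(n,d,k)$ be its dimension when $S$ consists of $k$ general points, so that $h(k)=N-D(n,d,k)$. By semicontinuity $D(n,d,k)\le\dim I_S(d)$ for every set $S$ of $k$ points.

A form is singular at the $i$-th coordinate point exactly when none of its monomials is divisible by $x_i^{d-1}$. Hence
\begin{equation}\label{coord}
D(n,2,n+1)=0,\qquad D(n,3,n+1)=\tbinom{n+1}{3}.
\end{equation}

\begin{rem}\label{general}{\rm
We will use three elementary facts.
\begin{itemize}
\item[(i)] A general point of a linear subspace imposes one condition on a space of forms, unless all these forms vanish on the subspace.
\item[(ii)] In characteristic zero, the conditions $\Phi(v)=\partial_w\Phi(v)=0$, with $v,w$ general, are independent on any space of forms of dimension $\ge2$. Indeed a nonconstant ratio of two forms has nonzero differential.
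\item[(iii)] Fixed linearly independent points, followed by general points, form a general configuration up to a projectivity.
\end{itemize}}
\end{rem}

\begin{thm0}[Alexander-Hirschowitz]\label{AH}
Let $\mathrm{char}\,K=0$ and $d\ge3$. Then $D(n,d,k)=\max\{0,N-k(n+1)\}$, except for
$$(n,d,k)=(2,4,5),\ (3,4,9),\ (4,3,7),\ (4,4,14),$$
where $D(n,d,k)=1$.
\end{thm0}

In the exceptional cases $k(n+1)-N$ equals $0,1,0,0$ respectively.

\begin{rem}\label{critical}{\rm
To prove Theorem \ref{AH} we may assume $K$ algebraically closed, since the generic rank of a polynomial matrix is unchanged by a field extension. The case $n=1$ is Hermite interpolation in one variable.

Only upper bounds for $D$ are needed. Indeed the expected value is always a lower bound. In the three exceptions of degree $4$ the points lie on a quadric, whose square is singular at them. Seven general points of $\PP^4$ lie on a rational normal quartic, and in suitable coordinates the cubic $\det(x_{i+j})_{0\le i,j\le2}$ is singular along it.

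Independence of the conditions is preserved by removing points, and adding a general point lowers $D$ unless it is zero. So it suffices to treat the values of $k$ with $|k(n+1)-N|\le n$, which we call {\em critical}. If $(n,d,k_0)$ is an exception, it suffices instead to treat $k_0-1$ and $k_0$.}
\end{rem}

\section{Reduction to double points}

{\it Proof of Theorem \ref{formula}.}
We work in the dual space of $R_{d,n}$. Let $P$ be the span of the evaluations at $p_1,\ldots,p_k$. Let $T_i$ be the span of the evaluation and of all the first derivatives at $p_i$, and let $w_{ij}\in T_i$ be the functional $f\mapsto\partial_{v_{ij}}f(p_i)$. Thus $r$ is the dimension of $P+\langle w_{ij}\rangle$.

The conditions at the first $s$ points lie in $T_1+\ldots+T_s$, and there are $\sum_{i>s}(a_i+1)$ other conditions. This proves the inequality $\le$, for any choice of the data.

Now fix general points. Choose the $v_{ij}$ general, so that {\em every subfamily} of the $w_{ij}$ has the largest possible rank modulo $P$. Let $J$ be the set of the pairs $(i,j)$ which occur with nonzero coefficient in some linear relation among the $w_{ij}$ modulo $P$, and put
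$$W=P+\langle w_{ij}:(i,j)\in J\rangle.$$
The remaining $w_{ij}$ are independent modulo $W$.

Let $(i,j)\in J$. Since all the relations involve only pairs in $J$, the space $W$ is still spanned if we omit $w_{ij}$. Replacing $v_{ij}$ by an arbitrary vector cannot increase the rank of the subfamily $J$ modulo $P$. Hence every derivative at $p_i$ belongs to $W$, that is, $T_i\subseteq W$.

Let $S$ be the set of the indices $i$ which appear in $J$, and let $s=|S|$. Then $W$ contains $\sum_{i\in S}T_i$ and the evaluations at $k-s$ further general points. By Remark \ref{general}(i),
$$r\ \ge\ \dim W+\sum_{i\notin S}a_i\ \ge\ \min\{N,\ h(s)+k-s\}+\sum_{i\notin S}a_i.$$
Since the $a_i$ are nonincreasing, $\sum_{i\notin S}a_i\ge\sum_{i>s}a_i$, and the inequality $\ge$ follows.\qedd

{\it Proof of Theorem \ref{main1}, given Theorem \ref{AH}.}
If $h(s)=N$ or $h(s)=s(n+1)$, the term of index $s$ in Theorem \ref{formula} is at least $\min\{\Lambda,N\}$. For $d\le1$ this always happens, because $h(1)=N$. For $d\ge3$ the only other possibility is that $(n,d,s)$ is an exception of Theorem \ref{AH}, and then the term equals
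$$N-1+\sum_{i>s}(a_i+1).$$
This is smaller than $\min\{\Lambda,N\}$ exactly when $k=s$ and $\Lambda\ge N$. If $s(n+1)=N$, this means that all the $a_i$ equal $n$, and we get a), c), d). For $(3,4,9)$ we have $s(n+1)=N+1$, and we get b) and b$'$). In these five cases $r=N-1<\Lambda$, so a general right-hand side makes \eqref{system} inconsistent. In the other cases with $\Lambda=N$ the matrix is invertible.\qedd

\section{Quadratic polynomials}

{\it Proof of Theorem \ref{main2}.}
A quadric is singular at $s\le n+1$ coordinate points exactly when it does not involve the corresponding $s$ variables. Hence, in any characteristic, $h(s)=\sum_{j=1}^s(n+2-j)$ for $s\le n+1$, and $h(s)=N$ for $s\ge n+1$. In Theorem \ref{formula} we may therefore discard the terms with $s>n$, and the others are
$$\Lambda-\sum_{j=1}^s\bigl(a_j-(n+1-j)\bigr),\qquad 0\le s\le\min\{k,n\}.$$
The summands with $k<j\le n$ in the definition of $\delta$ are negative, so they do not affect the maximum. We obtain
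$$r=\min\{N,\Lambda-\delta\},$$
which equals $\min\{N,\Lambda\}$ if and only if $\delta=0$ or $\Lambda-\delta\ge N$.\qedd

\section{Cubic polynomials}

From now on $K$ is algebraically closed of characteristic zero. In this section we prove Theorem \ref{AH} for $d=3$.

Call a $K$-vector space of pairs $R=(R_1,R_2)$ of polynomials in variables $y$ {\em degenerate} if all its elements lie on one line of the $K(y)$-vector space $K(y)^2$.

\begin{lemma0}\label{pairs}
Let $U$ be a finite-dimensional space of pairs of polynomials whose degenerate subspaces have dimension $\le\rho$. Then the elements of $U$ vanishing at $u$ general points form a space of dimension at most $\max\{0,\ \dim U-2u,\ \rho-u\}$.
\end{lemma0}

{\it Proof.}
Write $U(z_1,\ldots,z_j)$ for the subspace vanishing at general points $z_1,\ldots,z_j$. If it is not degenerate, it contains $R,R'$ with $R_1R_2'-R_2R_1'\ne0$, so the next point imposes two conditions. Hence we may assume that it is degenerate for some $j<u$. We may also assume $U(z_1,\ldots,z_{j+1})\ne0$.

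This last space is contained in both $U(z_1,\ldots,z_j)$ and $U(z_2,\ldots,z_{j+1})$, which therefore span the same line of $K(y)^2$. Repeating the exchange, we see that $U(z_1,\ldots,z_j)$ and $U(z_{j+1},\ldots,z_{2j})$ span the same line $E$. So $E$ does not depend on the general points. Thus $U(z_1,\ldots,z_u)$ is cut out by $u$ general points in the fixed degenerate space $U\cap E$, and its dimension is at most $\max\{0,\rho-u\}$.\qedd

\begin{prop0}\label{step}
Let $n\ge3$, and let $u,b,\varepsilon\ge0$ be integers such that $m=n-1-b\ge\max\{1,2\varepsilon\}$. Put
$$\rho=\max\Bigl\{n-1,\ \frac{b(b+3)}2\Bigr\}\ \mbox{ if }\varepsilon=0,\qquad
\rho=\max\Bigl\{n-1,\ \frac{b(b+5)}2+1\Bigr\}\ \mbox{ if }\varepsilon>0.$$
Then for $k=u+n+1-b$ we have
$$D(n,3,k)\le\max\{0,\ D(n-2,3,u)-\varepsilon\}+\max\{0,\ b(n+1)+\varepsilon-2u,\ \rho-u\}.$$
\end{prop0}

{\it Proof.}
Take coordinates $(x_1,x_2;y_1,\ldots,y_{n-1})$, let $L=\{x_1=x_2=0\}$, and let $e_1,\ldots,e_{n-1}$ be the standard basis of $K^{n-1}$. Choose nonzero scalars $\beta_1,\ldots,\beta_m$, distinct except for the $\varepsilon$ {\em pairs} $\beta_{2i-1}=\beta_{2i}$, $1\le i\le\varepsilon$. Let $X$ consist of $u$ general points $z_1,\ldots,z_u$ of $L$ and of the set
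$$S=\{(1,0;0),\ (0,1;0),\ (1,\beta_1;e_1),\ldots,(1,\beta_m;e_m)\}.$$
We prove the bound for $\dim I_X(3)$.

A cubic contains the line through any two of its singular points. So the restriction to $L$ of an element of $I_X(3)$ is singular at the $z_i$ and vanishes at the $\varepsilon$ independent points $e_{2i-1}-e_{2i}$. By Remark \ref{general}, the first summand bounds the dimension of the space of restrictions.

Let $U$ be the space of the cubics in $I_S(3)$ which vanish on $L$. Because of the first two points of $S$, they can be written as
$$x_1x_2\sum_jc_jy_j+x_1R_1(y)+x_2R_2(y),\qquad x_1R_1+x_2R_2=\sum_{i\le j}\lambda_{ij}(x)\,y_iy_j,$$
with linear forms $\lambda_{ij}=\lambda_{ji}$. Singularity at $(1,\beta_i;e_i)$, for $i\le m$, amounts to
\begin{equation}\label{equations}
c_i=0,\qquad\lambda_{ii}=0,\qquad\lambda_{ij}(1,\beta_i)=-\beta_ic_j\quad(j\ne i).
\end{equation}
The forms $\lambda_{ij}$ with $i,j>m$ are free and give $b(b+1)$ parameters. For each $j>m$, the block $(c_j,\lambda_{1j},\ldots,\lambda_{mj})$ gives $m+1$ parameters. For $i<j\le m$ the form $\lambda_{ij}$ is zero, unless $\{i,j\}$ is a pair, in which case it gives one parameter. Hence $\dim U=b(n+1)+\varepsilon$.

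Since $m\ge1$, the $c_j$ are determined by $(R_1,R_2)$, and we may regard $U$ as a space of pairs of quadrics. The cubic is singular at $z\in L$ exactly when $R_1(z)=R_2(z)=0$. By Lemma \ref{pairs}, it remains to show that a degenerate subspace of $U$ has dimension $\le\rho$.

The elements of such a subspace have the form $g\cdot(P_1,P_2)$, with fixed coprime forms $P_1,P_2$. If these have positive degree, then $g$ is linear or constant, and the dimension is at most $n-1$. Otherwise all the $\lambda_{ij}$ are multiples of a fixed linear form $\mu(x)\neq0$, and we count again. The $\lambda_{ij}$ with $i,j>m$ give $b(b+1)/2$ parameters.
\begin{itemize}
\item If $\mu(1,\beta_i)=0$ for at most one $i$, each block gives one parameter and the pairs give none. The total is $b(b+3)/2$.
\item If $\mu$ vanishes on a pair, each block gives two parameters and that pair gives one more. The total is $b(b+5)/2+1$.\qedd
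\end{itemize}

The exception in $\PP^4$ obstructs the step to $\PP^6$. There we add a first order argument, in the spirit of Terracini's second lemma (see \cite[Section 2]{BO1}).

\begin{lemma0}\label{small}
We have $D(4,3,6)=5$, $D(4,3,7)=1$ and $D(6,3,12)=0$.
\end{lemma0}

{\it Proof.}
By \eqref{coord}, $D(2,3,3)=1$. The first two claims follow from Proposition \ref{step} with $n=4$ and $(u,b,\varepsilon)=(3,2,0)$, $(3,1,1)$.

For $n=6$ and $(u,b,\varepsilon)=(7,2,1)$, the configuration $X$ of the previous proof has $12$ points and $\dim I_X(3)\le1$. Let $\mu=x_2-\beta_1x_1$, and let $G$ be a nonzero quadric in the four variables $y_1,y_2,y_4,y_5$ vanishing at the nine points $z_1,\ldots,z_7,e_1,e_2$. Then $F=\mu G$ spans $I_X(3)$.

Let $C\subset L$ be the rational normal quartic through the $z_i$. Its projection from a general point is an irreducible nondegenerate quartic in $\PP^3$, which lies on at most a pencil of quadrics. By Remark \ref{general}(iii), we may regard $e_1,e_2,e_3$ as general with respect to $C$. Since $G$ is a cone with vertex $e_3$ passing through $e_1$ and $e_2$, it does not contain $C$.

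Parametrize $C$ by a vector $\gamma(t)$ of polynomials of degree $\le4$, with $z_i=\gamma(t_i)$. For any cubic $\Phi$ the polynomial $\Phi(\gamma(t))$ has degree $\le12$, so the residues of $\Phi(\gamma(t))/\prod(t-t_i)^2$ at the $t_i$ add up to zero. By Euler's identity this relation reads
$$\sum_{i=1}^7\partial_{w_i}\Phi(z_i)=0\qquad\mbox{for all cubics }\Phi,$$
where $w_i$ is a nonzero multiple of $\gamma'(t_i)$ plus a multiple of $z_i$.

Suppose that $D(6,3,12)=1$. Then the spaces $I_{X'}(3)$ form a line bundle for $X'$ near $X$. Move one point $z_i$ to $z_i+\tau v$, where $\mu(v)=1$, and extend $F$ to a family $F_\tau$ of cubics singular at the moved configuration. We have $\partial_{w_i}F_\tau(z_i+\tau v)=0$, and the relation gives $\partial_{w_i}F_\tau(z_i)=0$. Subtracting, dividing by $\tau$ and setting $\tau=0$, we get
$$0=\partial_v\partial_{w_i}F(z_i)=\partial_{w_i}G(z_i).$$
This holds for each $i$, so the polynomial $G(\gamma(t))$, of degree $\le8$, has seven double roots. Hence $G$ contains $C$, a contradiction.\qedd

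{\it Proof of Theorem \ref{AH} for $d=3$.}
The cases $n=1,2,4,6$ follow from Remark \ref{critical}, \eqref{coord} and Lemma \ref{small}. For the others we pass from $n-2$ to $n$ by Proposition \ref{step}, with the following values, where $q\ge1$.
$$\begin{array}{|c|c|c|c|c|}
\hline
n&u&b&\varepsilon&N-k(n+1)\\
\hline
3q&q(3q+1)/2&q&0&0\\
3q+1&3q(q+1)/2&q&q&0\\
3q+2&(q+1)(3q+2)/2&q+1&0&q+1\\
3q+2&(q+1)(3q+2)/2&q&0&-2(q+1)\\
\hline
\end{array}$$
The last column equals $b(n+1)+\varepsilon-2u$, and it shows that all the critical $k$ are covered. In each row $N(n-2,3)=(n-1)u+\varepsilon$, so $D(n-2,3,u)=\varepsilon$ by induction, as $n\ne6$. Finally $\rho\le u$. In the second row this requires $q\ge2$, that is $n\ne4$, and in the other rows it holds for all $q\ge1$. Hence $D(n,3,k)\le\max\{0,N-k(n+1)\}$.\qedd

\section{Induction}

It remains to prove Theorem \ref{AH} for $d\ge4$. We begin with quartics in low dimension, and then give the general step.

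Let $H=\{x_0=0\}\subset\PP^n$, let $S$ be a finite set disjoint from $H$, and let $Z$ consist of $u$ general points of $H$. The elements of $I_{S\cup Z}(d)$ vanishing on $H$ are the forms $x_0G$, where $G\in I_S(d-1)$ vanishes on $Z$. By Remark \ref{general}(i) we get the Castelnuovo inequality
\begin{equation}\label{cast}
\dim I_{S\cup Z}(d)\le\dim\bigl(I_{S\cup Z}(d)|_H\bigr)+\max\{\dim I_S(d-1)-u,\ \dim I_S(d-2)\}.
\end{equation}

\begin{lemma0}\label{quartics}
Theorem \ref{AH} holds for $d=4$ and $n\le5$.
\end{lemma0}

{\it Proof.}
If $S$ consists of $n+1$ independent points, \eqref{coord} and \eqref{cast} give
$$D(n,4,u+n+1)\le D(n-1,4,u)+\max\{0,\tbinom{n+1}3-u\}.$$
From $D(1,4,1)=3$ and $D(1,4,2)=1$ we obtain in turn
$$D(2,4,4)=D(3,4,8)=3,\qquad D(2,4,5)=D(3,4,9)=1,\qquad D(4,4,13)=5.$$
We still have to prove $D(4,4,14)\le1$ and $D(5,4,21)=0$.

Let $(n,u)=(4,8)$ or $(5,13)$, and $m=n-2$. Let $S$ consist of the $2m$ points $(1,\pm v_i)$, with $v_1,\ldots,v_m\in K^n$ general, and of two further general points. Then $S\cup Z$ has $14$, respectively $21$, points. We bound the two summands in \eqref{cast} separately. Each bound comes from a nonempty open condition on $(S,Z)$, so they hold simultaneously.

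{\bf Step 1:} The second summand is zero. Since $S$ spans $\PP^n$, we have $I_S(2)=0$. Choose coordinates in which the span of the first $2m$ points is $\Pi=\{y=y'=0\}$, and the last two points are the coordinate points of $y$ and $y'$. An element of $I_S(3)$ has the form
$$G_3+yG_2+y'G_2'+yy'G_1,$$
where the $G$'s are forms on $\Pi$ of the indicated degrees, $G_2$ and $G_2'$ vanish at the $2m$ points, and $G_3$ is singular there. Write the points of $\Pi\setminus H$ as $(1,\sum t_iv_i)$. Then $G_2$ and $G_2'$ are combinations of $1-\sum t_i^2$ and of the $t_it_j$ with $i<j$. The cubic $G_3$ vanishes on the $m$ axes, so it is singular at the origin too. Its derivatives then have three zeros on each axis, so it is singular along the axes. Thus $G_3=0$ if $m=2$, and $G_3$ is a multiple of $t_1t_2t_3$ if $m=3$. Therefore $\dim I_S(3)$ is at most $0+2+2+3=7$, respectively $1+4+4+4=13$. In both cases it is $\le u$.

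{\bf Step 2:} We find conditions on the restriction to $H$. Let $T$ be the space of quartics on $H$ singular at $Z$, of dimension $3$, respectively $5$. For $F\in I_{S\cup Z}(4)$ put $\Phi=F|_H\in T$ and $g(x)=F(1,x)$. The polynomial $g(tv_i)$ has double roots at $\pm1$, so it equals $g(0)(t^2-1)^2$, and $\Phi(v_i)=g(0)$. The polynomial $(\partial_{v_j}g)(tv_i)$ has degree $\le3$ and vanishes at $\pm1$, so its coefficients of $t^3$ and $t$ are opposite. This says that $\partial_{v_j}\Phi(v_i)=-\partial_{v_i}\partial_{v_j}g(0)$. It follows that
$$\Phi(v_i)=\Phi(v_j),\qquad\partial_{v_j}\Phi(v_i)=\partial_{v_i}\Phi(v_j)\qquad(1\le i<j\le m).$$
Replace $v_i$ by $\tau^iv_i$, divide each equation by the lower power of $\tau$, and set $\tau=0$. We see that for general $v_i$ the rank of these equations on $T$ is at least the rank of
\begin{equation}\label{limit}
\Phi(v_i)=0,\qquad\partial_{v_j}\Phi(v_i)=0\qquad(1\le i<j\le m).
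\end{equation}
For $n=4$ this rank is $2$ by Remark \ref{general}(ii). Hence $D(4,4,14)=1$.

{\bf Step 3:} For $n=5$ the five conditions \eqref{limit} are independent on $T$. Let $Q$ be the smooth quadric through the $14$ general points $Z\cup\{v_1\}$ of $H$, and let $Q'$ be a quadric through $Z$ with $Q'(v_1)\ne0$. Since $D(4,4,14)=1$, the elements of $T$ singular at $v_1$ are the scalar multiples of $Q^2$. So the differentials at $v_1$ of the elements of $T$ vanishing at $v_1$ span a space of dimension $3$. In particular one of these elements, say $A$, is not divisible by $Q$.

Join $v_1$ to a general point $v$ of the quadric $Q$. On this line the forms $Q^2,QQ',Q'^2$ are independent. Any combination of them vanishing at $v_1$ vanishes at $v$, while $A$ does not. Hence the restriction of $T$ to this line, and so to a general line, has dimension $\ge4$. By Remark \ref{general}(ii), applied twice on such a line, the functionals
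$$\Phi(v_1),\quad\partial_{v_2}\Phi(v_1),\quad\Phi(v_2),\quad\partial_{v_1}\Phi(v_2)$$
are independent on $T$ for general $v_1,v_2$.

Let $T'$ be the two-dimensional kernel of the first three. For $w\in K^5$, let $\alpha(w)$ and $\beta(w)$ be the functionals $\partial_w\Phi(v_1)$ and $\partial_w\Phi(v_2)$ on $T'$. We have $\beta(v_1)\ne0$, and $\alpha(v_1)=0$ by Euler's identity. Since $Q(v_2)\ne0$, no nonzero element of $T'$ is singular at $v_1$, so $\alpha$ maps onto the dual of $T'$. Choose $w$ with $\alpha(w)$ independent of $\beta(v_1)$, and put $v_3=w+cv_1$. For general $c$ the last two conditions $\alpha(v_3)=\alpha(w)$ and $\beta(v_3)=\beta(w)+c\beta(v_1)$ are independent. Hence $D(5,4,21)=0$.\qedd

\begin{lemma0}[Differential Horace lemma]\label{horace}
Let $n\ge2$, $d\ge4$ and $s\ge0$, and assume $\varepsilon=D(n-1,d,u)\le n$. Then
$$D(n,d,u+\varepsilon+s)\le\max\{D(n,d-1,s+\varepsilon)+\varepsilon-u,\ D(n,d-2,s)\}.$$
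\end{lemma0}

{\it Proof.}
Let $S$ consist of $s$ general points of $\PP^n$, let $Z$ be as above, and let $(0,q_1),\ldots,(0,q_\varepsilon)$ be further general points of $H$. Write $F\in I_{S\cup Z}(d)$ as $F_0+x_0F_1+\ldots$, with $F_0,F_1,\ldots$ forms in $x_1,\ldots,x_n$. The form $F_0$ lies in a space of dimension $\varepsilon$ on which the values at the $q_l$ are coordinates. So there are constants $c_{ijl}$, independent of $F$, with
$$\partial_iF_0(q_j)=\sum_lc_{ijl}F_0(q_l)\qquad(1\le i\le n,\ 1\le j\le\varepsilon).$$
Therefore the following functionals on $I_{S\cup Z}(d)$ depend polynomially on $t$:
\begin{align*}
\varphi_j&=F(t,q_j)-t\,\partial_0F(t,q_j)=F_0(q_j)+O(t^2),\\
\psi_{ij}&=\frac1t\Bigl(\partial_iF(t,q_j)-\sum_lc_{ijl}\varphi_l\Bigr)=\partial_iF_1(q_j)+O(t).
\end{align*}
For $t\ne0$ they vanish on the forms singular at all the points $(t,q_j)$. By semicontinuity, $D(n,d,u+\varepsilon+s)$ is at most the dimension of their common kernel at $t=0$. This kernel consists of the forms $x_0G$ such that $G\in I_S(d-1)$, the restriction $G|_H$ is singular at the $q_j$, and $G$ vanishes on $Z$.

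Since $\varepsilon\le n$, the points $(0,q_j)$ together with $S$ are general in $\PP^n$, by Remark \ref{general}(iii). One more condition at each $q_j$ would make $G$ singular there. So the first two requirements define a space of dimension at most $D(n,d-1,s+\varepsilon)+\varepsilon$. Its elements vanishing on $H$ form the space $x_0I_S(d-2)$, and we conclude by applying Remark \ref{general}(i) to the points of $Z$.\qedd

{\it Proof of Theorem \ref{AH} for $d\ge4$.}
We use induction on $n+d$. By Lemma \ref{quartics} we may assume that $d=4$ and $n\ge6$, or that $d\ge5$ and $n\ge2$. Let $k$ be critical, so that $\theta=k(n+1)-N(n,d)$ satisfies $|\theta|\le n$. Write
$$N(n-1,d)=nu+\varepsilon,\qquad0\le\varepsilon\le n-1,\qquad s=k-u-\varepsilon.$$
By induction $D(n-1,d,u)=\varepsilon$. Moreover
\begin{align}
(s+\varepsilon)(n+1)&=N(n,d-1)-(u-\varepsilon-\theta),\label{first}\\
s(n+1)&=N(n,d-1)-u-n\varepsilon+\theta.\label{second}
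\end{align}
Lemma \ref{horace} gives the required bound $D(n,d,k)\le\max\{0,-\theta\}$, provided that $s\ge0$ and
$$\mbox{(A)}\quad D(n,d-1,s+\varepsilon)=u-\varepsilon-\theta,\qquad\quad
\mbox{(B)}\quad D(n,d-2,s)\le\max\{0,-\theta\}.$$
The inequality $s\ge0$ will be clear from the proof of (B).

Let first $n\ge3$. We have $u\ge2n$: indeed $N(n-1,d)/n^2$ increases with $n$ and $d$ in our range, and it exceeds $2$ for $(n,d)=(3,5)$ and $(6,4)$. So $u-\varepsilon-\theta>0$. By \eqref{first} the triple $(n,d-1,s+\varepsilon)$ is not exceptional, and (A) holds. For (B) we distinguish two cases.
\begin{itemize}
\item Let $d=4$. Then $u\le N(n,3)/4$, and \eqref{second} gives
$$s(n+1)\ge\tfrac18(n+1)(n+2)(n+3)-n(\varepsilon+1)>n(n+1).$$
The last inequality follows from $\varepsilon\le n-1$ if $n\ge10$, and from $\varepsilon=0,0,2,0$ if $n=6,7,8,9$. Hence $s\ge n+1$ and $D(n,2,s)=0$.
\item Let $d\ge5$. From \eqref{second} and $u\le N(n-1,d)/n$ we get
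$$s(n+1)-N(n,d-2)\ge B-n(\varepsilon+1),$$
where $B=\frac{(n-1)(d-1)}{nd}N(n-1,d-1)$ increases with $d$. For $n\ge4$ we have $B\ge(n^2-1)(n+2)(n+3)/30>n^2+1$. For $n=3$ and $d\ge6$ we have $B\ge35/3>n^2+1$. For $n=3$ and $d=5$ we have $B=8$ and $\varepsilon=0$. So in every case $s(n+1)-N(n,d-2)>1$. This rules out the exceptions and gives $D(n,d-2,s)=0$.
\end{itemize}

Finally let $n=2$. Then $d+1=2u+\varepsilon$ with $u\ge3$, and $\theta\in\{-1,0,2\}$ because $N(2,d)\not\equiv2\pmod3$. Thus $u-\varepsilon-\theta\ge0$, with strict inequality for $d=5$, and (A) holds. By \eqref{second},
$$3s-N(2,d-2)=u-1-\varepsilon+\theta\ge0.$$
So $D(2,d-2,s)=0$, unless $(2,d-2,s)$ is the exception $(2,4,5)$. In that case equality holds above, which forces $\theta=-1$, and $D(2,4,5)=1=-\theta$. Hence (B) holds in all cases.\qedd

This completes the proof of Theorem \ref{AH}, and with it the proof of Theorem \ref{main1}.

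\begin{thebibliography}{BO2}

\bibitem[AH1]{AH1} J. Alexander, A. Hirschowitz, Un lemme d'Horace diff\'erentiel: application aux singularit\'es hyperquartiques de $\PP^5$, J. Algebraic Geom. 1 (1992), 411--426.

\bibitem[AH2]{AH2} J. Alexander, A. Hirschowitz, Polynomial interpolation in several variables, J. Algebraic Geom. 4 (1995), 201--222.

\bibitem[BC]{BC} A. Taveira Blomenhofer, A. Casarotti, Nondefectivity of invariant secant varieties, arXiv:2312.12335.

\bibitem[BO1]{BO1} M. C. Brambilla, G. Ottaviani, On the Alexander-Hirschowitz theorem, J. Pure Appl. Algebra 212 (2008), 1229--1251, arXiv:math/0701409.

\bibitem[BO2]{BO2} M. C. Brambilla, G. Ottaviani, On partial polynomial interpolation, Linear Algebra Appl. 435 (2011), 1415--1445, arXiv:0705.4448.

\bibitem[Ch1]{Ch1} K. A. Chandler, A brief proof of a maximal rank theorem for generic double points in projective space, Trans. Amer. Math. Soc. 353 (2001), 1907--1920.

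\bibitem[Ch2]{Ch2} K. A. Chandler, Linear systems of cubics singular at general points of projective space, Compositio Math. 134 (2002), 269--282.

\bibitem[CM]{CM} C. Ciliberto, R. Miranda, Interpolation on curvilinear schemes, J. Algebra 203 (1998), 677--678.

\bibitem[Lo]{Lo} L. Lov\'asz, Flats in matroids and geometric graphs, in: Combinatorial Surveys, Academic Press, London, 1977, 45--86.

\bibitem[Po]{Po} E. Postinghel, A new proof of the Alexander-Hirschowitz interpolation theorem, Ann. Mat. Pura Appl. 191 (2012), 77--94, arXiv:1003.0323.

\bibitem[Ra]{Ra} R. Rado, A theorem on independence relations, Quart. J. Math. Oxford 13 (1942), 83--89.

\end{thebibliography}
\end{document}
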